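\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weingarten caps]{Weingarten caps:\\
Immersed linear Weingarten disks\\ bounded by a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all immersed disks with a round boundary circle, in Euclidean,
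spherical or hyperbolic three-space, whose curvatures satisfy an elliptic
relation $2aH+bK=c$. They are the totally umbilic caps. Neither embeddedness
nor stability is assumed. This extends the recently proved spherical cap
theorem from constant mean curvature to the whole elliptic linear Weingarten
class.
\end{abstract}
\maketitle

\section*{Introduction}

A surface which is critical for a linear combination of area, total mean
curvature and enclosed volume satisfies an equation
\begin{equation}\label{eq:lw}
2aH+bK=c .
\end{equation}
Here $H$ is the mean of the principal curvatures, $K$ is their product, and
$a,b,c$ are constants. The equation is elliptic when $a^2+bc>0$. For $b=0$ it
is quasilinear and says that $H$ is constant. For $b\ne0$ it is of
Monge--Amp\`ere type.

The simplest boundary value problem for \eqref{eq:lw} asks for the compact
solutions spanning a round circle. The evident ones are caps of totally umbilic
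surfaces. Alexandrov's reflection method~\cite{ale} excludes other solutions
only if they are embedded and lie to one side of the plane of the circle. Some
hypothesis is needed, since Kapouleas~\cite{kap} found immersed examples of
constant mean curvature and higher genus. The natural hypothesis, in view of
Hopf's theorem on spheres, is that the surface be a disk.

For constant mean curvature, the case of disks was the long-standing
\emph{spherical cap conjecture}; see~\cite{lop1}. It was proved in $\R^3$ by
Espinar~\cite{esp} and by Maximo and Nunes~\cite{mn}, and in the other two
space forms by L\'opez~\cite{lop2}. For $b\ne0$ the global theory was developed
by Rosenberg and Sa Earp~\cite{rs}. Brito and Sa Earp~\cite{bs} and G\'alvez,
Mart\'\i nez and Mil\'an~\cite{gmm} characterized caps under additional
assumptions on the relation or on the surface. To our knowledge, the problem for
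arbitrary immersed disks has remained open.

It is classical that most solutions of \eqref{eq:lw} in $\R^3$ are parallel to
surfaces of constant mean curvature, but this does not reduce one problem to the
other. The parallel surface may be singular. Moreover, its boundary is a curve
on a torus around the circle, and to know that this curve is a coaxial circle
we would need the contact angle to be constant. That is precisely the point to
be proved.

Throughout, $N$ is one of $\Hyp^3$, $\R^3$, $\Sph^3$, with curvature
$\kappa=-1,0,1$, and $D$ is the closed unit disk.

\begin{definition}
A \emph{linear Weingarten disk} is an immersion $X\colon D\to N$, smooth up to
the boundary, which satisfies \eqref{eq:lw} for some constants with
$a^2+bc>0$. It \emph{spans} a round circle $\Gamma$ if $X$ maps $\partial D$
diffeomorphically onto $\Gamma$.
\end{definition}

\begin{maintheorem}
A linear Weingarten disk which spans a round circle in $\R^3$, $\Sph^3$ or
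$\Hyp^3$ is embedded and totally umbilic.
\end{maintheorem}

\noindent
In $\R^3$ the disk is therefore flat or a spherical cap. An umbilic surface
with principal curvature $t$ solves \eqref{eq:lw} exactly when $t$ is a root of
$$w(t):=bt^2+2at-c .$$
Such a surface can be passed through a circle of curvature $k$ exactly when
$|t|\le k$. So the existence problem is solved as well.

\begin{cornn}
Let $a^2+bc>0$. A circle of curvature $k$ is spanned by an immersed disk
satisfying \eqref{eq:lw} if and only if $w$ has a root in $[-k,k]$.
\end{cornn}

\subsection*{Outline of the proof}
We show that all boundary points are umbilic. As recalled in
Section~\ref{se:umb}, this suffices.

In Section~\ref{se:bal} we balance forces and torques. The force along the axis
of the circle shows that $w(k_n)$ has mean value zero, where $k_n$ is the
normal curvature of the boundary. For $b\ne0$, the torque about the axis shows
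that the disk has no net twist around its boundary.

In Section~\ref{se:cous} we give the disk an isometric cousin in a round
three-sphere, whose shape operator is an affine function $BS+A\id$ of the
original one. Left translation turns the boundary frame of the cousin into a
noncontractible loop of rotations. The derivative of the contact angle, over
which we have no control, enters the speed of this loop with the factor $B$. We
remove it by turning the frame through $B$ times the contact angle. In general
$B$ is not an integer, and it is the torque condition which keeps the loop
closed. The new loop has length at least $2\pi$ for topological reasons, and at
most $2\pi$ by the force condition. The case of equality gives the result.

Suitable cousins exist when both roots of $w$ belong to compact spheres.
Section~\ref{se:rest} treats the other relations, by barriers and by reflection.

\subsection*{Open problems and related work}
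For $b=0$ our cousins are those of Lawson~\cite{law}, and the Main Theorem is
the result of \cite{esp,mn,lop2}. Bringing Lawson's correspondence to bear on
the boundary circle, and concluding with the Hopf differential, are ideas found
in those papers; we claim nothing new for $b=0$. Left translation of cousins in
$\Sph^3$ is used as in~\cite[\S1]{gks}. For the general transformation theory
of linear Weingarten surfaces see~\cite{bhr}. The balancing formula goes back
to~\cite{kks} for $b=0$ and to~\cite{rs} for $b\neq0$. The arguments of
Section~\ref{se:rest} adapt standard ones for constant mean curvature and for
convex caps.

We do not settle the corresponding problem for nonlinear elliptic relations
between $H$ and $K$. For these we have neither a balancing formula nor cousins.

\section{Umbilic points}\label{se:umb}

\subsection{Normalizations}
Let $X$ be a linear Weingarten disk with unit normal $\nu$ and shape operator
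$S=-\nabla\nu$. The tensor $P:=a\id+bS$ has constant determinant $a^2+bc>0$, so
it is definite. After multiplying \eqref{eq:lw} by $-1$ if necessary, we have
$$P>0 .$$
Exactly one root $t_0$ of $w$ satisfies $a+bt_0>0$. We call the other root
$t_1$, and put $t_1=\infty$ if $b=0$. Replacing $(\nu,a,b,c)$ by
$(-\nu,a,-b,-c)$ preserves \eqref{eq:lw} and $P$, and changes the signs of the
roots. So we may, and always will, assume
$$t_0\ge0 .$$

\begin{lemma}\label{le:alg}
At each point of $D$:
\begin{enumerate}
\item[(i)] either $S=t_0\id$, or $t_0$ lies strictly between the principal
curvatures;
\item[(ii)] for every normal curvature $t$, the number $w(t)$ is a positive
multiple of $t-t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2$ be the principal curvatures. Subtracting $w(t_0)=0$
from \eqref{eq:lw} gives
$$(a+bt_0)(\lambda_1-t_0)+(a+b\lambda_2)(\lambda_2-t_0)=0 .$$
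Both coefficients are positive, which proves (i). For (ii), write
$w(t)=(t-t_0)\big((a+bt)+(a+bt_0)\big)$ and use $P>0$.
\end{proof}

\subsection{Disks with umbilic boundary}
The following topological fact will be needed twice.

\begin{lemma}\label{le:glue}
An immersion $\phi\colon D\to\Sph^2$ which is injective on $\partial D$ embeds
$D$ onto one of the two closed disks bounded by $\phi(\partial D)$.
\end{lemma}

\begin{proof}
A thin collar of $\partial D$ is mapped to one side of the Jordan curve
$\phi(\partial D)$. Attach to $D$ the closed disk lying on the other side. We
obtain a local homeomorphism from a sphere to $\Sph^2$. It is a covering, and
hence a homeomorphism.
\end{proof}

\begin{proposition}\label{pr:umb}
If a linear Weingarten disk spans a circle and all its boundary points are
umbilic, then it is embedded and totally umbilic.
\end{proposition}

\begin{proof}
There is a holomorphic quadratic differential whose zeros are the umbilics;
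compare~\cite{mil}. For $b=0$ it is the Hopf differential. For $b\ne0$, let $g$
be the induced metric and $\sigma:=g(P\,\cdot\,,\cdot)$. By the Codazzi
equation the cofactor tensor of $P$ is divergence-free. Since $\det P$ is
constant, so is $P^{-1}$. Thus every function $h$ satisfies
$$\Delta_\sigma h=\dv_g(P^{-1}\nabla h)=\tr_\sigma\operatorname{Hess}_g h .$$
This says that the identity map $(D,\sigma)\to(D,g)$ is harmonic. Its Hopf
differential is holomorphic for $\sigma$, and vanishes exactly where $g$ is
proportional to $\sigma$, that is, at the umbilics.

In both cases the differential is continuous on $D$ and vanishes on
$\partial D$, so it vanishes identically. Hence $X$ immerses $D$ into a
complete totally umbilic surface. That surface is a sphere, or becomes one when
a point is added, and Lemma~\ref{le:glue} shows that $X$ is an embedding.
\end{proof}

\section{Balancing}\label{se:bal}

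\subsection{The boundary frame}
From now on $X$ spans a circle $\Gamma$. This circle bounds a totally geodesic
disk $\Delta$ of radius $\rho$, where $\rho\le\pi/2$ if $\kappa=1$. Let $\sn$
denote $\sinh$, the identity, or $\sin$, according as $\kappa=-1,0,1$, and let
$\cs:=\sn'$. The curvature and the length of $\Gamma$ are
$k=\cs\rho/\sn\rho\ge0$ and $L=2\pi\sn\rho$. Therefore
\begin{equation}\label{eq:circle}
L^2(k^2+\kappa)=4\pi^2 .
\end{equation}

Let $\eta$ and $n$ be the inward conormals of $X$ and of $\Delta$. Parametrize
$\Gamma$ by arclength $s\in[0,L]$, with unit tangent $T$, in the direction
which makes $(T,\eta,\nu)$ positively oriented. Let $e$ be the unit normal of
$\Delta$ for which $(T,n,e)$ is positively oriented. Then $\nabla_TT=kn$ and
$\nabla_Te=0$. The \emph{contact angle} is a smooth function
$\alpha\colon[0,L]\to\R$ with
$$\eta=\cos\alpha\;n-\sin\alpha\;e,\qquad \nu=\sin\alpha\;n+\cos\alpha\;e .$$
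The geodesic curvature, normal curvature and geodesic torsion of the boundary
are
\begin{equation}\label{eq:darboux}
k_g=k\cos\alpha,\qquad k_n=\langle ST,T\rangle=k\sin\alpha,\qquad
\tau=\langle ST,\eta\rangle=-\alpha' .
\end{equation}
The \emph{twist} of $X$ is the integer $\ell$ with
$\alpha(L)-\alpha(0)=2\pi\ell$.

\begin{lemma}\label{le:even}
The twist $\ell$ is even.
\end{lemma}

\begin{proof}
The tangent $T$ makes one full turn relative to any frame of $TD$ defined on
the whole disk. Therefore, in any oriented orthonormal trivialization of
$TD\oplus\R\nu$, the frame $(T,\eta,\nu)$ is a noncontractible loop in
$\SO(3)$. The same holds for $(T,n,e)$ and the disk $\Delta$. Using one
trivialization of $TN$ for both disks, we see that the two loops are homotopic.
They differ by $\ell$ full turns about $T$, and
$\pi_1\SO(3)=\mathbb Z/2$ is generated by one full turn.
\end{proof}

\subsection{Force and torque}

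\begin{proposition}\label{pr:bal}
A linear Weingarten disk spanning a circle satisfies
$$\int_0^L w(k_n)\,ds=0\qquad\text{and}\qquad b\,\ell=0 .$$
\end{proposition}

\begin{proof}
The symmetric tensor $E:=a\id+\frac b2(2H\id-S)$ is divergence-free by the
Codazzi equation, and $\tr(ES)=2aH+bK=c$. If $V$ is a Killing field of $N$, the
symmetric part of the derivative of its tangential component $V^\top$ is
$\langle V,\nu\rangle S$. Hence $\dv(EV^\top)=c\,\langle V,\nu\rangle$.
Contracting $V$ with the volume form of $N$ gives a closed two-form, which is
exact because $H^2(N)=0$. So $V$ has the same flux through $X$ as through
$\Delta$, and
\begin{equation}\label{eq:flux}
-\int_0^L\langle E\eta,V\rangle\,ds=c\int_\Delta\langle V,e\rangle ,
\qquad\text{where}\quad
E\eta=\big(a+\tfrac b2k_n\big)\eta-\tfrac b2\tau\,T .
\end{equation}

First let $V$ generate the rotations about the axis of $\Gamma$. It is tangent
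to $\Delta$ and equals $(\sn\rho)\,T$ on $\Gamma$. Then \eqref{eq:flux} gives
$b\int\tau\,ds=0$, that is, $b\ell=0$.

Next let $V$ generate the translations along the axis. At distance $r$ from the
center of $\Delta$ it equals $(\cs r)\,e$, so its flux through $\Delta$ is
$\pi\sn^2\!\rho$. On $\Gamma$ we have $\langle T,V\rangle=0$ and
$-\langle\eta,V\rangle=\cs\rho\,\sin\alpha=k_n\sn\rho$. Thus \eqref{eq:flux}
becomes $\int(2ak_n+bk_n^2)\,ds=cL$.
\end{proof}

\begin{lemma}\label{le:const}
If $\alpha$ is constant, then every boundary point is umbilic.
\end{lemma}

\begin{proof}
By \eqref{eq:darboux}, $k_n$ is constant and $\tau=0$, so $k_n$ is a principal
curvature. Proposition~\ref{pr:bal} gives $w(k_n)=0$. By Lemma~\ref{le:alg} we
get first $k_n=t_0$ and then $S=t_0\id$.
\end{proof}

\section{Spherical cousins}\label{se:cous}

In this section we assume
\begin{equation}\label{eq:sph}
t_0^2+\kappa>0\qquad\text{and}\qquad t_1^2+\kappa>0,
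\end{equation}
where the second inequality is understood to hold if $t_1=\infty$. In $\Sph^3$
this is no restriction, and in $\R^3$ it just means $c\ne0$.

\subsection{Existence of cousins}

\begin{lemma}\label{le:pencil}
Assuming \eqref{eq:sph}, there are real numbers $\eps\ne0$, $A$, $B>0$ and
$C>0$ such that
\begin{equation}\label{eq:pencil}
(Bt+A)^2+C^2=t^2+\kappa+\eps\,w(t)\qquad\text{for all }t\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The binary form $W=bx^2+2axy-cy^2$ is the product $\xi\zeta$ of two independent
linear forms. In these coordinates write
$$x^2+\kappa y^2=p\,\xi^2+r\,\xi\zeta+q\,\zeta^2 .$$
By \eqref{eq:sph} the left side is positive on both null lines of $W$, so
$p,q>0$. Hence $x^2+\kappa y^2+\eps W$ is positive definite for all $\eps$ near
$-r$. Choose such an $\eps\ne0$ and complete the square.
\end{proof}

Comparing coefficients in \eqref{eq:pencil} gives
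\begin{equation}\label{eq:coef}
B^2=1+\eps b,\qquad AB=\eps a,\qquad A^2+C^2=\kappa-\eps c .
\end{equation}
Let $J$ be the rotation of $TD$ by a right angle with $JT=\eta$, and put
$$\hat S:=BS+A\id+CJ .$$
Using the Levi-Civita connection $\nabla$ of $D$, we define a metric connection
on $TD\oplus\R\nu$ by
$$\hat\nabla_YZ=\nabla_YZ+\langle\hat SY,Z\rangle\,\nu,\qquad
\hat\nabla_Y\nu=-\hat SY .$$

\begin{proposition}\label{pr:flat}
The connection $\hat\nabla$ is flat.
\end{proposition}

\begin{proof}
As in the derivation of the Gauss and Codazzi equations, which does not use the
symmetry of $\hat S$, flatness amounts to two conditions. The first is
$(\nabla_Y\hat S)Z=(\nabla_Z\hat S)Y$. It holds because it holds for $S$, while
$\id$ and $J$ are parallel. The second is that $\det\hat S$ equal the intrinsic
curvature $K+\kappa$ of $D$. By \eqref{eq:coef} and \eqref{eq:lw},
\[\det\hat S=B^2K+2ABH+A^2+C^2=K+\kappa+\eps\,(bK+2aH-c)=K+\kappa .\qedhere\]
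\end{proof}

\begin{remark}
By Bonnet's theorem, the same two identities give an isometric immersion of $D$
into the three-sphere of curvature $C^2$, with shape operator $BS+A\id$. This
is the cousin of $X$. For a suitable orientation, the $\hat\nabla$-parallel
sections are the left-invariant vector fields along it. Only the connection
will be needed.
\end{remark}

\subsection{A loop of rotations}
We measure paths in $\SO(3)$ by their angular speed. A noncontractible loop
lifts to a path of half its length which joins antipodal points of the unit
sphere $\Sph^3$. So the loop has length at least $2\pi$. If its length is $2\pi$
and its speed is constant, then it is a geodesic and has constant angular
velocity.

\begin{theorem}\label{th:sph}
If \eqref{eq:sph} holds, then the contact angle $\alpha$ is constant.
\end{theorem}

\begin{proof}
Since $D$ is simply connected, $\hat\nabla$-parallel transport identifies all
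fibers of $TD\oplus\R\nu$ with $\R^3$. The boundary frame $F=(T,\eta,\nu)$
becomes a loop in $\SO(3)$. It is noncontractible, as we saw in the proof of
Lemma~\ref{le:even}. By \eqref{eq:darboux} it satisfies
$$T'=k_g\,\eta+(Bk_n+A)\,\nu,\qquad \langle\eta',\nu\rangle=B\tau+C=C-B\alpha' .$$

Put $\beta:=B\alpha$ and consider the frame $G=(T,\hat n,\hat e)$, where
$$\hat n:=\cos\beta\;\eta+\sin\beta\;\nu,\qquad
\hat e:=-\sin\beta\;\eta+\cos\beta\;\nu .$$
We have $\beta(L)-\beta(0)=2\pi B\ell$. If $b\ne0$, then $\ell=0$ by
Proposition~\ref{pr:bal}. If $b=0$, then $B=1$ by \eqref{eq:coef}, and $\ell$
is even by Lemma~\ref{le:even}. In both cases $G$ is a closed loop homotopic
to $F$.

The new frame has $\langle\hat n',\hat e\rangle=\langle\eta',\nu\rangle+\beta'=C$.
Using \eqref{eq:pencil} and $k_g^2+k_n^2=k^2$, we find that its angular speed
$v$ is given by
\begin{equation}\label{eq:speed}
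v^2=|T'|^2+C^2=k_g^2+(Bk_n+A)^2+C^2=k^2+\kappa+\eps\,w(k_n) .
\end{equation}
Now the Cauchy--Schwarz inequality, Proposition~\ref{pr:bal} and
\eqref{eq:circle} yield
$$4\pi^2\le\Big(\int_0^Lv\,ds\Big)^2\le L\int_0^Lv^2\,ds
=L^2(k^2+\kappa)=4\pi^2 .$$
So $v$ is constant, and $G$ has constant angular velocity.

Since $\eps\ne0$, equation \eqref{eq:speed} shows that $w(k_n)$ is constant.
Its mean value is zero, so $k_n\equiv t_0$ by Lemma~\ref{le:alg}(ii). If $k>0$,
then $\sin\alpha\equiv t_0/k$, and the continuous function $\alpha$ is constant.

There remains the case $k=0$ of a great circle in $\Sph^3$. Here $k_n=0$, so
$c=-w(0)=0$. Then $a\ne0$ by ellipticity, and $A\ne0$ by \eqref{eq:coef}. The
vector $T'=A\nu=A(\sin\beta\;\hat n+\cos\beta\;\hat e)$ has constant components
in the frame $G$, because the angular velocity is constant. Hence $\beta$ is
constant, and so is $\alpha$.
\end{proof}

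\section{The remaining relations}\label{se:rest}

If \eqref{eq:sph} fails, then $\kappa\le0$ and one root of $w$ belongs to a
noncompact umbilic surface. The argument depends on which root it is.

\subsection{Barriers}

\begin{proposition}\label{pr:bar}
If $t_0^2+\kappa\le0$, then $\alpha$ is constant.
\end{proposition}

\begin{proof}
We have $0\le t_0\le\sqrt{-\kappa}<k$. Fix $t\in(t_0,k)$. Two complete umbilic
surfaces of principal curvature $t$ pass through $\Gamma$. They bound closed
convex regions $U_\pm$, whose inner normals along $\Gamma$ are
$$m_\pm=\tfrac tk\,n\pm\sqrt{1-t^2/k^2}\;e .$$

We claim that $X(D)\subset U_\pm$. The exterior parallel surface of $U_\pm$ at
distance $r$ is umbilic. Its curvature $t(r)$, for the inner normal, solves
$t'=-(t^2+\kappa)$ with $t(0)=t$. Thus $t(r)$ is either constant or moves
monotonically toward $\sqrt{-\kappa}$ without reaching it. In particular
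$t(r)>t_0$ for all $r$. If the distance from $U_\pm$ had a positive maximum $r$
on $D$, it would be attained at an interior point. There we would have
$S\ge t(r)\id$ or $S\le-t(r)\id$, depending on the direction of $\nu$. Both
alternatives contradict Lemma~\ref{le:alg}(i), and the claim follows.

Consequently $\langle\eta,m_\pm\rangle\ge0$ along $\Gamma$, that is,
$$\tfrac tk\cos\alpha\ge\sqrt{1-t^2/k^2}\;|\sin\alpha| .$$
Squaring gives $|k_n|\le t$, and letting $t\downarrow t_0$ gives $k_n\le t_0$.
By Lemma~\ref{le:alg}(ii) we have $w(k_n)\le0$, with equality only where
$k_n=t_0$. Proposition~\ref{pr:bal} forces equality everywhere. So
$\sin\alpha\equiv t_0/k$, and $\alpha$ is constant.
\end{proof}

\subsection{Locally convex disks}

\begin{proposition}\label{pr:cvx}
If $t_1^2+\kappa\le0<t_0^2+\kappa$, then $\alpha$ is constant.
\end{proposition}

\begin{proof}
Here $|t_1|<t_0$. From $b(t_0-t_1)=w'(t_0)=2(a+bt_0)>0$ we get $b>0$. Then
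$P>0$ says that both principal curvatures exceed $-a/b=(t_0+t_1)/2>0$. So $X$
is locally strictly convex.

We first show that $X$ is embedded and lies to one side of the plane of
$\Gamma$. If $\kappa=-1$, we pass for this step to the projective model centered
at the center of $\Gamma$. This preserves planes and local strict convexity,
and $\Gamma$ stays round. So we may work in $\R^3$, with $\Gamma$ horizontal.

The Gauss map is an immersion. Since $k_n>0$, the horizontal part of the normal
along $\Gamma$ is a positive multiple of $n$. Hence the Gauss map takes
$\partial D$ injectively to a curve separating the two poles. By
Lemma~\ref{le:glue} it attains exactly one pole, and only once. The height
function thus has a single critical point, which is a nondegenerate interior
extremum. Therefore the height has one strict sign in the interior, and each of
its regular level sets is a single closed curve. The images of these curves are
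locally strictly convex plane curves which deform regularly to $\Gamma$. So
they have turning number $\pm1$ and are simple. It follows that $X$ is an
embedding.

We return to the metric of $N$. The surface $X(D)\cup\Delta$ bounds a region,
and $\nu$ is its inner normal, as one sees at the critical point. Take any
geodesic containing a diameter of $\Delta$, and apply Alexandrov
reflection~\cite{ale} with the planes perpendicular to it. The interior and
boundary tangency principles hold, because \eqref{eq:lw} is elliptic on the
convex set of shape operators with $P>0$. Before the moving plane reaches the
center of $\Gamma$, no first contact can occur on $\Gamma$. Indeed, the
reflected open arc lies in the interior of $\Delta$, and at its endpoints the
surface is not orthogonal to the moving plane, since $\sin\alpha>0$. Any other
contact would make the moving plane a mirror of $X(D)$, and hence of $\Gamma$.
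So the plane reaches the center from either side, and the central plane is a
mirror. This holds for every diameter, so $X(D)$ is rotational and $\alpha$ is
constant.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $X$ be a linear Weingarten disk spanning a circle, normalized as in
Section~\ref{se:umb}. Exactly one of Theorem~\ref{th:sph},
Proposition~\ref{pr:bar} and Proposition~\ref{pr:cvx} applies, and it shows
that the contact angle is constant. By Lemma~\ref{le:const} all boundary points
are umbilic. By Proposition~\ref{pr:umb} the disk is embedded and totally
umbilic.\qed

\begin{thebibliography}{GMM}

\bibitem[A]{ale} A.~D. Alexandrov, \emph{Uniqueness theorems for surfaces in
the large, V}, Vestnik Leningrad. Univ. \textbf{13} (1958), 5--8.

\bibitem[BS]{bs} F. Brito and R. Sa Earp, \emph{On the structure of certain
Weingarten surfaces with boundary a circle}, Ann. Fac. Sci. Toulouse Math.
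\textbf{6} (1997), 243--255.

\bibitem[BHR]{bhr} F. Burstall, U. Hertrich-Jeromin and W. Rossman, \emph{Lie
geometry of linear Weingarten surfaces}, C. R. Math. Acad. Sci. Paris
\textbf{350} (2012), 413--416.

\bibitem[E]{esp} J.~M. Espinar, \emph{The spherical cap conjecture for immersed
disks}, arXiv:2609.24766.

\bibitem[GMM]{gmm} J.~A. G\'alvez, A. Mart\'\i nez and F. Mil\'an, \emph{Linear
Weingarten surfaces in $\R^3$}, Monatsh. Math. \textbf{138} (2003), 133--144.

\bibitem[GKS]{gks} K. Gro\ss e-Brauckmann, R. Kusner and J.~M. Sullivan,
\emph{Triunduloids: embedded constant mean curvature surfaces with three ends
and genus zero}, J. Reine Angew. Math. \textbf{564} (2003), 35--61.

\bibitem[K]{kap} N. Kapouleas, \emph{Compact constant mean curvature surfaces in
Euclidean three-space}, J. Differential Geom. \textbf{33} (1991), 683--715.

\bibitem[KKS]{kks} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of
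complete embedded surfaces with constant mean curvature}, J. Differential Geom.
\textbf{30} (1989), 465--503.

\bibitem[La]{law} H.~B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann.
of Math. \textbf{92} (1970), 335--374.

\bibitem[L1]{lop1} R. L\'opez, \emph{Open problems on compact constant mean
curvature surfaces with boundary}, arXiv:2505.01143.

\bibitem[L2]{lop2} R. L\'opez, \emph{Constant mean curvature disks with circular
boundary in the $3$-sphere and in hyperbolic space}, arXiv:2609.39790.

\bibitem[MN]{mn} D. Maximo and I. Nunes, \emph{Constant mean curvature disks
with circular boundary}, arXiv:2609.28929.

\bibitem[M]{mil} T.~K. Milnor, \emph{Abstract Weingarten surfaces}, J.
Differential Geom. \textbf{15} (1980), 365--380.

\bibitem[RS]{rs} H. Rosenberg and R. Sa Earp, \emph{The geometry of properly
embedded special surfaces in $\R^3$; e.g., surfaces satisfying $aH+bK=1$, where
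$a$ and $b$ are positive}, Duke Math. J. \textbf{73} (1994), 291--306.

\end{thebibliography}

\end{document}
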